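\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp rates for the simulation of McKean--Vlasov SDEs\\ with super-linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

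\begin{abstract}
We find the exact worst-case mean-square error of two explicit particle schemes for McKean--Vlasov Stochastic Differential Equations (MV-SDEs). The drift is one-sided Lipschitz and grows like $|x|^{q+1}$, the coefficients are Wasserstein Lipschitz in the law, and the initial condition has $m>2$ moments. Our bounds are optimal up to constants for every $q\ge1$, $m>2$ and dimension $d$.

In the number of particles, we remove the logarithm from the known rate in dimension four. For this we prove that the Fournier--Guillin bound on the empirical measure holds without its logarithm in every critical dimension $d=2p\ge3$.

In the stepsize, the tamed Euler scheme of dos Reis, Engelhardt and Smith has strong order $1/2$ on this class if and only if $m\ge2q+4$; their theorem assumes $m\ge4q+4$. A new taming, with no parameter to tune, has order $1/2$ as soon as $m\ge q+2$, and no Euler-type method needs fewer moments.

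\medskip\noindent
\emph{Keywords:} McKean--Vlasov equation, interacting particle system, propagation of chaos, taming, empirical measure, Wasserstein distance, lower error bounds.
\end{abstract}

\section{Introduction}

This paper determines how accurately explicit particle methods simulate the MV-SDE
\begin{equation}\label{eq:MV}
\dd X_t=b(t,X_t,\mu_t)\dd t+\sigma(t,X_t,\mu_t)\dd W_t,\qquad X_0\in L^m(\bR^d),
\end{equation}
where $\mu_t$ is the law of $X_t$ and $b$ may grow like $|x|^{q+1}$. Cubic drifts ($q=2$), as in the Ginzburg--Landau and FitzHugh--Nagumo models, are the standard examples.

A simulation involves two approximations. The law $\mu_t$ is replaced by the empirical measure of $N$ interacting particles \cite{Sz}, and time is discretised with a step $h$. For super-linear drifts the Euler scheme diverges \cite{HJK11}, and a common remedy is to tame the drift \cite{HJK12,Sa}. Dos Reis, Engelhardt and Smith \cite{RES} carried this out for MV-SDEs. Their main theorem says that, if $m\ge4(q+1)$, the tamed particles $Y^i$ approximate independent copies $X^i$ of the solution with
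\begin{equation}\label{eq:old}
\bE\Big[\sup_{t\le T}|X^i_t-Y^i_t|^2\Big]\le Ch+C\begin{cases}N^{-1/2}&d<4,\\ N^{-1/2}\log N&d=4,\\ N^{-2/d}&d>4.\end{cases}
\end{equation}

Later work has treated adaptive \cite{RS}, split-step \cite{CR} and truncated \cite{CLLW} schemes, super-linear diffusions \cite{KNRS}, and super-linear dependence on the law \cite{SNKR}. For general Wasserstein Lipschitz coefficients, the rate in $N$ has remained that of \eqref{eq:old}. For instance, \cite{CR} obtains \eqref{eq:old} for $m>2(q+1)^2$. Better rates in $N$ are known under further structure, such as Vlasov kernels \cite{SNKR}, or smooth coefficients and constant diffusion (see \cite{DLR} and the discussion of $d=4$ in \cite{CR}).

The logarithm comes from the theorem of Fournier and Guillin \cite{FG}, which builds on \cite{DSS}; see also \cite{Fo}. In the critical dimension $d=2p$ it bounds the expected $p$-th power of the Wasserstein distance between a law and its empirical measure by $N^{-1/2}\log(1+N)$. Fournier and Guillin asked whether the logarithm can be lowered to its square root, which is the order for the uniform law when $d=2$, $p=1$ \cite{AKT}. For $d\ge3$, bounds without a logarithm are known for special laws, such as densities bounded above and below \cite{Di}. To our knowledge none was known for arbitrary laws.

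\emph{Our contribution.} Firstly, we show that for $d=2p\ge3$ no logarithm is needed, whatever the law. The term $N^{-1/2}\log N$ in \eqref{eq:old} therefore becomes $N^{-1/2}$, with no added hypothesis.

Secondly, we find the exact rate in $h$ of the scheme of \cite{RES} for all $m>2$. It is $h^{\min\{1,(m-2)/(2q+2)\}}$ in mean square. We then give an explicit scheme, still with one drift evaluation per particle and step, whose rate is $h^{\min\{1,(m-2)/q\}}$. Both results rest on the fact that a one-sided Lipschitz drift can be large only where it is dissipative.

Thirdly, we prove matching lower bounds. In $h$, the new scheme is optimal among all Euler-type methods, explicit or implicit. For a cubic drift in dimension $d\le4$ it has error $O(h+N^{-1/2})$ whenever $m>4$, where \eqref{eq:old} requires $m\ge12$.

Section \ref{sec:prelim} fixes the setting and the schemes, and Section \ref{sec:main} states the results. The examples in Section \ref{sec:ex} give the lower bounds. The upper bounds are proved in Section \ref{sec:proofs}.

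\section{Preliminaries}\label{sec:prelim}

We write $x\cdot y$ for the scalar product and $|\cdot|$ for the Euclidean or Frobenius norm. We set $\jb x=(1+|x|^2)^{1/2}$ and $a_\pm=\max\{\pm a,0\}$. The Wasserstein distance of order $p$ is $\cW_p$, and $\|\mu\|=\cW_2(\mu,\delta_0)$. We will use the elementary bound
\begin{equation}\label{eq:emp}
\cW_2^2\Big(\frac1N\sum_j\delta_{x_j},\frac1N\sum_j\delta_{y_j}\Big)\le\frac1N\sum_j|x_j-y_j|^2 .
\end{equation}

\subsection{McKean--Vlasov stochastic differential equations}

Fix $d,l\in\mathbb N$, $T,L>0$, $q\ge1$ and $m>2$. In \eqref{eq:MV}, $W$ is an $l$-dimensional Brownian motion independent of $X_0$. The following conditions are those of \cite{RES}, except that $q$ need not be an integer and any $m>2$ is allowed.

\begin{assumption}\label{ass}
For all $s,t\in[0,T]$, $x,y\in\bR^d$ and probability measures $\mu,\nu$ with finite second moment,
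\begin{align*}
|\sigma(t,x,\mu)-\sigma(s,y,\nu)|&\le L\big(|t-s|^{1/2}+|x-y|+\cW_2(\mu,\nu)\big),\\
|b(t,x,\mu)-b(s,y,\nu)|&\le L\big(|t-s|^{1/2}+(1+|x|^q+|y|^q)|x-y|+\cW_2(\mu,\nu)\big),\\
(x-y)\cdot\big(b(t,x,\mu)-b(t,y,\mu)\big)&\le L|x-y|^2 .
\end{align*}
Moreover, $|b(0,0,\delta_0)|+|\sigma(0,0,\delta_0)|\le L$ and $\bE|X_0|^m\le L$.
\end{assumption}

Let $\mathcal C$ be the class of all equations satisfying Assumption \ref{ass}. Constants $c,C>0$ may change from line to line. Unless indicated otherwise, they depend only on $d,l,T,L,q,m$ and the taming exponent $\alpha$ below. With $z=\jb x+\|\mu\|$, the assumption gives
\begin{equation}\label{eq:growth}
x\cdot b(t,x,\mu)\le Cz^2,\qquad|\sigma(t,x,\mu)|\le Cz,\qquad|b(t,x,\delta_0)|\le C\jb x^{q+1}.
\end{equation}

By \cite[Theorem 3.3]{RST}, equation \eqref{eq:MV} has a unique strong solution with $\bE\sup_t|X_t|^m<\infty$. The usual application of It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality and Gr\"onwall's lemma to \eqref{eq:growth} gives
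\begin{equation}\label{eq:momX}
\sup_{t\le T}\|\mu_t\|\le C,\qquad\bE\Big[\sup_{s\le t\le T}\jb{X_t}^r\,\Big|\,\cF_s\Big]\le C_r\jb{X_s}^r\quad(r\ge2).
\end{equation}

\textbf{Particle systems.} Let $(X_0^i,W^i)$, $1\le i\le N$, be independent copies of $(X_0,W)$, and let $(\cF_t)$ be the augmented filtration they generate. Let $X^i$ solve \eqref{eq:MV} with data $(X^i_0,W^i)$, and put $\bar\mu_t=\frac1N\sum_j\delta_{X^j_t}$. The interacting system is
\begin{equation}\label{eq:IPS}
\dd X^{i,N}_t=b(t,X_t^{i,N},\mu_t^{X,N})\dd t+\sigma(t,X_t^{i,N},\mu_t^{X,N})\dd W^i_t,\qquad\mu^{X,N}_t=\frac1N\sum_j\delta_{X^{j,N}_t},
\end{equation}
with $X^{i,N}_0=X^i_0$. It is a monotone SDE in $\bR^{dN}$, so it has a unique square-integrable solution.

\textbf{Tamed Euler schemes.} Let $h=T/M$ and $t_k=kh$. Start from $Y^i_0=X^i_0$, write $\nu_t=\frac1N\sum_j\delta_{Y^j_t}$, and set
\begin{equation}\label{eq:scheme}
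Y^i_t=Y^i_{t_k}+(\lambda b)(t_k,Y^i_{t_k},\nu_{t_k})(t-t_k)+\sigma(t_k,Y^i_{t_k},\nu_{t_k})(W^i_t-W^i_{t_k}),\qquad t\in[t_k,t_{k+1}].
\end{equation}
We consider two choices of the factor $\lambda=\lambda(t,x,\mu)\in(0,1]$, where $b$ stands for $b(t,x,\mu)$. The \emph{classical taming} of \cite{RES} is
\begin{equation}\label{eq:T1}
\lambda=\frac1{1+M^{-\alpha}|b|},\qquad\alpha\in(0,1/2].
\end{equation}
The \emph{selective taming} that we propose is
\begin{equation}\label{eq:T2}
\lambda=\min\Big\{1,\ \frac{1+|x|^2+\|\mu\|^2+|x\cdot b|}{h|b|^2}\Big\},\qquad\text{with }\lambda=1\text{ if }b=0 .
\end{equation}
It requires no knowledge of $L$, $q$ or $m$. It imposes on $\lambda h$ a stability condition of the kind that Fang and Giles \cite{FaG} impose on an adaptive step. Other schemes that leave moderate Euler steps unchanged appear in \cite{CLLW,JLW}.

\section{Main Results}\label{sec:main}

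We begin with the empirical measure. In the next two statements, $\mu^N$ is the empirical measure of $N$ independent samples from $\mu$.

\begin{theorem}[No logarithm in the critical dimension]\label{thm:OT}
Let $d\ge3$ and $p=d/2$. There is a constant $C_d$ such that, for every probability measure $\mu$ on $[0,1]^d$ and every $N\ge1$,
\[
\bE\big[\cW_p^p(\mu,\mu^N)\big]\le C_d\,N^{-1/2}.
\]
\end{theorem}

The order $N^{-1/2}$ is attained by a law with two atoms. The theorem fails for $d=2$ by \cite{AKT}.

Now let $d\ge1$ be arbitrary and define
\[
\gamma=\min\Big\{\frac12,\frac2d\Big\},\qquad m_*=\frac2{1-\gamma},\qquad
\varepsilon_N=\begin{cases}N^{-\gamma}&m>m_*,\\ \big(N^{-1}\log(1+N)\big)^{\gamma}&m=m_*,\\ N^{-(m-2)/m}&2<m<m_*.\end{cases}
\]
Thus $m_*=4$ for $d\le4$, and $m_*=2d/(d-2)$ for $d\ge4$.

\begin{corollary}\label{cor:OT}
If $\int|x|^m\dd\mu\le K$, then $\bE[\cW_2^2(\mu,\mu^N)]\le C(d,m,K)\,\varepsilon_N$.
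\end{corollary}

The new case is $d=4$. For $d\ne4$ the corollary is due to \cite{FG} when $m\neq m_*$, and is a routine refinement when $m=m_*$. The same critical-moment rate appears for sliced distances in \cite{Tr}.

\begin{proposition}[Propagation of chaos]\label{prop:PoC}
Under Assumption \ref{ass},
\[
\sup_{1\le i\le N}\bE\Big[\sup_{t\le T}|X^i_t-X^{i,N}_t|^2\Big]\le C\varepsilon_N .
\]
\end{proposition}

\subsection*{Explicit schemes}

For an approximation $Y$, write $\mathrm{Err}(Y)=\sup_{i}\bE[\sup_{t\le T}|X_t^i-Y_t^i|^2]$.

\begin{theorem}[Strong convergence of the explicit schemes]\label{thm:main}
Let Assumption \ref{ass} hold and let $Y$ be given by \eqref{eq:scheme}. For all $N,M\ge1$:
\begin{enumerate}
\item[(i)] with the classical taming \eqref{eq:T1},
\[
\mathrm{Err}(Y)\le C\Big(\varepsilon_N+h^{2\alpha\min\{1,\frac{m-2}{2q+2}\}}\Big);
\]
\item[(ii)] with the selective taming \eqref{eq:T2},
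\[
\mathrm{Err}(Y)\le C\Big(\varepsilon_N+h^{\min\{1,\frac{m-2}{q}\}}\Big).
\]
\end{enumerate}
\end{theorem}

In particular, for $\alpha=1/2$ and $m\ge2q+4$, the scheme of \cite{RES} has error at most $C(h+N^{-\min\{1/2,2/d\}})$ in every dimension.

We call a method \emph{Euler-type} if it evaluates the coefficients only at the times $t_k$ and, when $\sigma\equiv0$, returns paths that are affine on each $[t_k,t_{k+1})$. This covers the explicit, implicit, split-step, tamed and truncated Euler schemes with piecewise constant or linear interpolation.

\begin{theorem}[Optimality]\label{thm:lower}
Let $N\ge2$ and $h\le1$.
\begin{enumerate}
\item[(i)] The bounds of Proposition \ref{prop:PoC} and Theorem \ref{thm:main} are sharp. In each of them, the supremum of the left-hand side over $\mathcal C$ is at least a positive constant times the right-hand side.
\item[(ii)] Every Euler-type method satisfies $\sup_{\mathcal C}\mathrm{Err}(Y)\ge c\,h^{\min\{1,(m-2)/q\}}$.
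\end{enumerate}
\end{theorem}

\begin{remark}[Marginal laws]
By \eqref{eq:emp} and Corollary \ref{cor:OT}, the bounds of Theorem \ref{thm:main} also hold for $\sup_t\bE[\cW_2^2(\mu_t,\nu_t)]$.
\end{remark}

\begin{remark}[Stopping times]
It is pointed out in \cite{RES} that stopping one particle breaks the symmetry of the system. We stop particles one at a time, as \cite{CLLW} does, but apply Gr\"onwall's lemma to the unstopped error. Symmetry is used only for unstopped quantities.
\end{remark}

\section{Examples}\label{sec:ex}

The examples below prove Theorem \ref{thm:lower}. Each isolates one term of the error. This suffices, since the larger of two numbers is at least half their sum. Throughout, $\sigma\equiv0$, $e_1$ is the first coordinate vector, and $a\in(0,1]$ is a constant small enough for Assumption \ref{ass} to hold.

\subsection{The number of particles}

Let $\mu_0$ be the law of $X_0$ and take
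\[
b(t,x,\mu)=a\,\big(\cW_2(\mu,\mu_0)\wedge1\big)\,e_1 .
\]
The solution of \eqref{eq:MV} is $X_t=X_0$. In \eqref{eq:IPS} and in both schemes, all particles undergo the same translation $y_te_1$, with $y$ nondecreasing. Indeed, the taming factor does not depend on the particle here, and it lies in $[1/2,1]$.

Put $w=\cW_2(\bar\mu_0,\mu_0)$. After translation by $y_te_1$, the empirical measure is at distance at least $w-y_t$ from $\mu_0$. If $y_T<(w\wedge1)/2$, the speed is therefore at least $a(w\wedge1)/4$ at all times. In either case $y_T\ge c(w\wedge1)$. It remains to choose $\mu_0$ so that $\bE[w^2\wedge1]\ge c\varepsilon_N$.

Let $\mu_0$ have finite support, and let $\mathsf A$ be a set of atoms whose masses $\pi_x$ lie in $[1/N,1/2]$. Let $s_x$ be the distance from $x$ to the rest of the support. Excess mass at $x$ must travel at least $s_x$, so
\[
w^2\ge\Xi:=\sum_{x\in\mathsf A}s_x^2(U_x)_+,\qquad U_x=\pi_x-\bar\mu_0(\{x\}).
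\]
The binomial moments satisfy $\pi_x/(2N)\le\bE U_x^2\le\pi_x/N$ and $\bE U_x^4\le4\pi_x^2/N^2$. By H\"older's inequality, $\bE(U_x)_+=\frac12\bE|U_x|\ge c\sqrt{\pi_x/N}$. With $S=\sum_{x\in\mathsf A}s_x^2\sqrt{\pi_x/N}$, we thus have $\bE\Xi\ge cS$ and $\bE\Xi^2\le S^2$. The Paley--Zygmund inequality gives
\[
\bE[w^2\wedge1]\ge c\,(S\wedge1).
\]

Take finitely many indices $n\ge1$ and numbers $a_n\ge1/N$ with $\sum a_n\le1/2$. For each of them, place atoms as follows.
\begin{itemize}
\item If $d\le4$, put one atom of mass $a_n$ at $2^ne_1$.
\item If $d>4$, let $k=\lfloor(Na_n)^{1/d}\rfloor$ and put mass $1/N$ at each point of $2^n\big(e_1+\frac1{2k}\{0,\dots,k-1\}^d\big)$. These atoms have $s_x\ge2^{n-2}/k$.
\end{itemize}
These atoms form $\mathsf A$, and the remaining mass goes to the origin. In both cases,
\[
S\ge cN^{-\gamma}\sum_n4^na_n^{1-\gamma},\qquad\int|x|^m\dd\mu_0\le C\sum_n2^{mn}a_n .
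\]
We now choose the weights.
\begin{itemize}
\item If $m>m_*$ or $N<4^m$, take only $a_1=1/2$.
\item Otherwise, if $m<m_*$, take only $a_n=1/N$, where $2^{n-1}<N^{1/m}\le2^n$.
\item Otherwise $m=m_*$. Take $a_n=2^{-mn}/K$ for $1\le n\le K:=\lfloor(\log_2N)/(2m)\rfloor$.
\end{itemize}
Each choice gives $S\ge c\varepsilon_N$ and an $m$-th moment at most $C$. A dilation by a constant makes this moment at most $L$.

\subsection{The stepsize}

\textbf{All Euler-type methods.} Take $X_0=0$. Such a method cannot distinguish the drift $0$ from the drift $a\operatorname{dist}(t,h\mathbb Z)^{1/2}e_1$. The two solutions differ by $c\sqrt h$ at time $T$, so the error is at least $ch$ for one of them.

Next take $b=-a|x_1|^qx_1e_1$. For $R\ge1$, let $X_0=Re_1$ with probability $aR^{-m}$, and $X_0=0$ otherwise. On the first event,
\begin{equation}\label{eq:ODE}
X_t=R\,\psi(R^qt)\,e_1,\qquad\psi(u)=(1+qau)^{-1/q}.
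\end{equation}
Choose $R=h^{-1/q}$. Since $\psi$ is strictly convex, every affine path misses $X_t$ by at least $cR$ at one of the times $0,h/4,h/2$. The error is therefore at least $cR^{2-m}=ch^{(m-2)/q}$. This proves Theorem \ref{thm:lower}(ii), and it applies in particular to \eqref{eq:T2}.

\textbf{The classical taming.} For $b=ae_1$ and $X_0=0$ we have $|X_T-Y_T|\ge cM^{-\alpha}$, so the error is at least $ch^{2\alpha}$.

Now use \eqref{eq:ODE} with $R=KM^{\alpha/(q+1)}$, where the constant $K\ge1$ is large enough that $R^{-q}\le T$. By time $R^{-q}$ the solution has moved a distance $(1-\psi(1))R$. The scheme has speed at most $M^\alpha$, so it has moved at most $M^\alpha R^{-q}=K^{-q-1}R$. For $K$ large, the error is at least $cR^{2-m}\ge ch^{\alpha(m-2)/(q+1)}$. This completes the proof of Theorem \ref{thm:lower}.\qed

\subsection*{Conclusions and future work}

The worst-case error on $\mathcal C$ is now known up to constants for both schemes. The lower bounds concern the whole class: the extremal equation may depend on $N$ and $h$, and a given smooth model may converge faster. The lower bound in $N$ is for the plain empirical measure, and does not exclude gains from weighted or stratified particles. We have not determined the optimal moment condition for super-linear diffusion coefficients.

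\section{Proof of Main Results}\label{sec:proofs}

\subsection{The empirical measure in the critical dimension}

In this subsection $I=[0,1]^d$, $p=d/2>1$ and $p'=p/(p-1)$, and constants depend only on $d$.

The dyadic argument of \cite{DSS,FG} pays $N^{-1/2}$ at each of $\log N$ scales. We also sum over dyadic cubes, but test against a function that is nearly flat wherever the optimal plan moves mass only a short way. Large slopes then occur mainly in holes of the measure, and each point is charged for essentially one scale. The next lemma builds the test function. It is in the spirit of the comparison between Wasserstein distances and weighted negative Sobolev norms \cite{Pe}, but needs no lower bound on a density.

\begin{lemma}\label{lem:dual}
Let $\mu,\nu$ be probability measures on $I$, let $\cT=\cW_p^p(\mu,\nu)$, and let $\delta>0$. There are a $1$-Lipschitz function $\phi:I\to[\delta,\infty)$ and a Lipschitz function $u:I\to\bR$ such that
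\[
\int\phi^p\dd(\mu+\nu)\le2^p(\cT+\delta^p),\qquad|\nabla u|\le C\phi^{p-1}\ \text{a.e.},\qquad\cT\le\int u\dd(\nu-\mu).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal coupling of $\mu$ and $\nu$, with support $\Gamma$. By Kantorovich duality \cite[Theorem 5.10]{Vi}, there are continuous $f,g$ with $f(y)-g(x)\le|x-y|^p$ on $I\times I$, and with equality on $\Gamma$. Define
\[
\phi(z)=\delta+\min_{(x,y)\in\Gamma}\max\{|z-x|,|z-y|\}.
\]
This function is $1$-Lipschitz. For $(x,y)\in\Gamma$, both $\phi(x)$ and $\phi(y)$ are at most $\delta+|x-y|$. Integrating against $\pi$ gives the first inequality.

We claim that, for every polygonal path $\zeta$ in $I$ from $x$ to $y$,
\begin{equation}\label{eq:chain}
f(y)-g(x)\le2\cdot6^p\int_\zeta\phi^{p-1}.
\end{equation}
Parametrise $\zeta$ by arclength on $[0,\ell]$. Starting from $\theta_0=0$, put
\[
z_i=\zeta(\theta_i),\qquad\phi_i=\phi(z_i),\qquad\theta_{i+1}=\theta_i+\phi_i/2,
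\]
and let $n$ be the last index with $\theta_n\le\ell$. On $[\theta_i,\theta_{i+1}]\cap[0,\ell]$, the function $\phi\circ\zeta$ lies between $\phi_i/2$ and $3\phi_i/2$.

If $n=0$, then $|x-y|^p\le\ell(\phi_0/2)^{p-1}$ and \eqref{eq:chain} holds. If $n\ge1$, choose for each $i<n$ a pair $(x_i,y_i)\in\Gamma$ with both points within $\phi_i$ of $z_i$, and set $y_n=y$. Since $f(y_i)\ge g(x_i)$ for $i<n$,
\[
f(y)-g(x)\le\big(f(y_0)-g(x)\big)+\sum_{i=1}^n\big(f(y_i)-g(x_{i-1})\big).
\]
Here $|y_0-x|\le\phi_0$ and $|y_i-x_{i-1}|\le\phi_i+\frac32\phi_{i-1}\le3\phi_{i-1}$. So the right-hand side is at most $2\cdot3^p\sum_{i<n}\phi_i^p$. As $\int_\zeta\phi^{p-1}\ge\sum_{i<n}(\phi_i/2)^p$, the claim follows.

Let $u(z)$ be the infimum of $g(x)+2\cdot6^p\int_\zeta\phi^{p-1}$ over all $x\in I$ and all polygonal paths $\zeta$ in $I$ from $x$ to $z$. The constant path gives $u\le g$, and \eqref{eq:chain} gives $u\ge f$. Hence
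\[
\int u\dd(\nu-\mu)\ge\int f\dd\nu-\int g\dd\mu=\cT.
\]
Appending a segment to a path shows that $|u(z)-u(z')|\le C\int_{[z,z']}\phi^{p-1}$, which is the gradient bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OT}]
We may assume $N\ge2$. Put $r_k=2^{-k}$ and choose $\delta=r_K$ with $\delta^d\le1/N<(2\delta)^d$. We must show that $\bE\cT\le C\delta^p$, where $\cT=\cW^p_p(\mu,\nu)$ and $\nu=\mu^N$.

Let $\cQ_k$ be the partition of $I$ into dyadic cubes of side $r_k$, so that $|Q|=r_k^{2p}$ for $Q\in\cQ_k$. Let $Q_k(x)$ be the cube of $\cQ_k$ containing $x$, and let $\avg_Q$ denote the Lebesgue average over $Q$. Sums over $k$ run over $0\le k<K$. Define
\[
\omega_Q=\sum_{Q'\text{ child of }Q}|\nu(Q')-\mu(Q')|,\qquad\eta=\mu+\nu .
\]
Since each $N\nu(Q')$ is binomial,
\begin{equation}\label{eq:omega}
\omega_Q\le\eta(Q),\qquad\bE\,\omega_Q^2\le2^d\mu(Q)/N\le C\delta^{2p}\mu(Q).
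\end{equation}

For each realisation of $\nu$, take $\phi$ and $u$ from Lemma \ref{lem:dual}, and put
\[
\cE=\int\phi^p\dd\eta\ge\delta^p,\qquad\phi_Q=\inf_Q\phi,\qquad a=\frac{p-1}2 .
\]
We only take expectations of quantities that do not involve $\phi$ or $u$.

\emph{Step 1: dyadic expansion.} If $Q'$ is a child of $Q\in\cQ_k$, the Poincar\'e inequality gives $|\avg_{Q'}u-\avg_Qu|\le Cr_k\avg_Q\phi^{p-1}$. Since $\phi\ge\delta$ is $1$-Lipschitz, we also have $|u(x)-\avg_{Q_K(x)}u|\le C\delta\phi(x)^{p-1}$. Telescoping $\int u\dd(\nu-\mu)$ and using H\"older's inequality on the remainder, we get
\begin{equation}\label{eq:tel}
\cT\le C\delta\cE^{1/p'}+C\sum_k\sum_{Q\in\cQ_k}r_k\,\omega_Q\avg_Q\phi^{p-1}.
\end{equation}

Call $Q\in\cQ_k$ \emph{dense} if
\[
\mu(Q)\ge(\delta/r_k)^{p-1}|Q| ,
\]
and \emph{sparse} otherwise. The cube $I$ is dense. Let $j(x)$ be the largest $k<K$ for which $Q_k(x)$ is dense. Note that $j$ is deterministic. Put $\tilde\phi(x)=\phi_{Q_{j(x)}(x)}$, so that $\phi(x)\le\tilde\phi(x)+\sqrt d\,r_{j(x)}$.

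For $x\in Q\in\cQ_k$, either $\phi(x)\le2\phi_Q$ or $\phi(x)\le2\sqrt d\,r_k$. In the second case, $(\phi(x)/r_k)^{p-1}$ is at most a constant, and also at most $C(\phi(x)/r_k)^a$. We use the first of these bounds on sparse cubes and the second on dense cubes. The double sum in \eqref{eq:tel} is then at most $C(T_1+T_2+T_3+T_4)$, where
\begin{align*}
T_1&=\sum_k\sum_{Q\in\cQ_k}r_k\,\omega_Q\,\phi_Q^{p-1},&
T_2&=\sum_k\sum_{Q\in\cQ_k\text{ sparse}}r_k^p\,\omega_Q,\\
T_3&=\sum_k\sum_{Q\in\cQ_k\text{ dense}}r_k^p\,\omega_Q\avg_Q\,(r_{j(\cdot)}/r_k)^a,&
T_4&=\sum_k\sum_{Q\in\cQ_k\text{ dense}}r_k^{p-a}\,\omega_Q\avg_Q\tilde\phi^a .
\end{align*}

\emph{Step 2: the terms $T_2$ and $T_3$.} These do not involve $\phi$. For $Q\in\cQ_k$, \eqref{eq:omega} gives
\[
r_k^p\,\bE\omega_Q\le C\delta^p\,|Q|\,\big(\mu(Q)/|Q|\big)^{1/2}.
\]
Hence $\bE T_2\le C\delta^p\sum_k(\delta/r_k)^a\le C\delta^p$.

Let $\mu^*(x)=\max_{k<K}\mu(Q_k(x))/|Q_k(x)|$. The set $\{\mu^*>v\}$ is a disjoint union of cubes with $|Q|<\mu(Q)/v$, so its volume is at most $1/v$. It follows that $\int_I\sqrt{\mu^*}\dd x\le2$. If $Q_k(x)$ is dense, then $k\le j(x)$. Therefore
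\[
\bE T_3\le C\delta^p\int_I\sqrt{\mu^*(x)}\sum_{k\le j(x)}2^{-a(j(x)-k)}\dd x\le C\delta^p .
\]

\emph{Step 3: the term $T_1$.} Let $\bar p=\max\{p,2\}$ and $\chi_k=\sum_{Q\in\cQ_k}\omega_Q^2/\eta(Q)$, omitting cubes with $\eta(Q)=0$. By \eqref{eq:omega}, $\bE\chi_k\le C(\delta/r_k)^{2p}$. We have $\sum_Q\eta(Q)\phi_Q^p\le\cE$, $\eta(I)=2$ and $\omega_Q/\eta(Q)\le1$. So H\"older's inequality gives
\[
\sum_{Q\in\cQ_k}\omega_Q\phi_Q^{p-1}\le C\cE^{1/p'}\Big(\sum_{Q\in\cQ_k}\eta(Q)\Big(\frac{\omega_Q}{\eta(Q)}\Big)^{\bar p}\Big)^{1/\bar p}\le C\cE^{1/p'}\chi_k^{1/\bar p}.
\]
Thus $T_1\le C\cE^{1/p'}U$ with $U=\sum_kr_k\chi_k^{1/\bar p}$. Since $2p/\bar p=\min\{p,2\}>1$,
\[
(\bE U^p)^{1/p}\le\sum_kr_k(\bE\chi_k)^{1/\bar p}\le C\sum_kr_k(\delta/r_k)^{\min\{p,2\}}\le C\delta .
\]

\emph{Step 4: the term $T_4$.} By the definition of a dense cube,
\[
\int_{\{j\ge k\}}\tilde\phi^p\dd x\le\sum_{k\le i<K}\ \sum_{Q\in\cQ_i\text{ dense}}|Q|\,\phi_Q^p\le\sum_{k\le i<K}(r_i/\delta)^{p-1}\cE\le C(r_k/\delta)^{p-1}\cE .
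\]
Let $\Psi_k=\sum_{Q\in\cQ_k}\omega_Q^2$, so that $\bE\Psi_k\le C\delta^{2p}$. Dense cubes of $\cQ_k$ lie in $\{j\ge k\}$, and $2a\le p$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\sum_{Q\in\cQ_k\text{ dense}}\omega_Q\avg_Q\tilde\phi^a\le\Psi_k^{1/2}r_k^{-p}\Big(\int_{\{j\ge k\}}\tilde\phi^{2a}\dd x\Big)^{1/2}\le C\Psi_k^{1/2}r_k^{-p}\big((r_k/\delta)^{p-1}\cE\big)^{a/p}.
\]
Multiplying by $r_k^{p-a}$ and summing over $k$,
\[
T_4\le C(\cE/\delta^p)^{a/p}\,V\le C(\cE/\delta^p)^{1/2}\,V,\qquad V=\sum_k\Psi_k^{1/2}(\delta/r_k)^{a/p}.
\]
Moreover, $(\bE V^2)^{1/2}\le C\delta^p$.

\emph{Step 5: conclusion.} Inserting Steps 3 and 4 in \eqref{eq:tel} and applying Young's inequality,
\[
\cT\le2^{-p-1}\cE+C\big(\delta^p+U^p+T_2+T_3+\delta^{-p}V^2\big).
\]
By Lemma \ref{lem:dual}, the first term is at most $(\cT+\delta^p)/2$. We absorb $\cT/2$ on the left and take expectations to obtain $\bE\cT\le C\delta^p$.
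\end{proof}

\subsection{Propagation of chaos}

\begin{proof}[Proof of Corollary \ref{cor:OT}]
If $\mu$ is carried by a cube of side $r$, then
\begin{equation}\label{eq:cpt}
\bE[\cW_2^2(\mu,\mu^N)]\le C_d\,r^2N^{-\gamma}.
\end{equation}
For $d\ne4$ this is the compactly supported case of \cite[Theorem 1]{FG}. For $d=4$ it is Theorem \ref{thm:OT}.

We pass to unbounded laws with the shells of \cite{DSS,FG}. Let $B_0=(-1,1]^d$ and $B_n=2^nB_0\setminus2^{n-1}B_0$. Put $a_n=\mu(B_n)$ and $a_n'=\mu^N(B_n)$. Couple a mass $a_n\wedge a_n'$ optimally inside each shell, and couple the rest arbitrarily. This gives
\[
\cW_2^2(\mu,\mu^N)\le\sum_n(a_n\wedge a_n')\,\cW_2^2\big(\mu(\cdot|B_n),\mu^N(\cdot|B_n)\big)+C\sum_n4^n|a_n-a_n'| .
\]
Given $a_n'>0$, the measure $\mu^N(\cdot|B_n)$ is the empirical measure of $Na_n'$ samples from $\mu(\cdot|B_n)$, so \eqref{eq:cpt} applies. Both $(a_n\wedge a_n')(Na'_n)^{-\gamma}$ and $\frac12\bE|a_n-a_n'|$ are at most $\min\{a_n,a_n^{1-\gamma}N^{-\gamma}\}$. Hence
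\[
\bE[\cW_2^2(\mu,\mu^N)]\le C\sum_n4^n\min\{a_n,a_n^{1-\gamma}N^{-\gamma}\}.
\]
Let $n_0$ be the least integer with $2^{mn_0}\ge N$. Since $\sum_n2^{mn}a_n\le C$, the terms with $n>n_0$ sum to at most $CN^{-(m-2)/m}\le C\varepsilon_N$. By H\"older's inequality, the others sum to at most
\[
CN^{-\gamma}\Big(\sum_{n\le n_0}2^{n(2-m(1-\gamma))/\gamma}\Big)^\gamma .
\]
In each of the cases $m>m_*$, $m=m_*$ and $m<m_*$, this is at most $C\varepsilon_N$.
\end{proof}

By \eqref{eq:momX} and Corollary \ref{cor:OT},
\begin{equation}\label{eq:iid}
\sup_{t\le T}\bE[\cW_2^2(\mu_t,\bar\mu_t)]\le C\varepsilon_N .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:PoC}]
We use the synchronous coupling, as in \cite{Sz,RES}. Let $e(t)=\bE\sup_{s\le t}|X^i_s-X^{i,N}_s|^2$, which is finite and does not depend on $i$. It\^o's formula, Assumption \ref{ass} and the BDG inequality give
\[
e(t)\le C\int_0^t\big(e(s)+\bE\cW_2^2(\mu_s,\mu_s^{X,N})\big)\dd s.
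\]
By \eqref{eq:emp} and \eqref{eq:iid}, $\bE\cW_2^2(\mu_s,\mu_s^{X,N})\le C\varepsilon_N+2e(s)$. Gr\"onwall's lemma concludes.
\end{proof}

\subsection{Proof of explicit convergence}

The first lemma shows that a large drift must point inwards. Its proof is a quantitative version of the classical argument for the local boundedness of monotone operators; see \cite{Ro}.

\begin{lemma}\label{lem:diss}
Under Assumption \ref{ass}, with $b=b(t,x,\mu)$ and $z=\jb x+\|\mu\|$,
\[
|b|^2\le C\big(z^{q+2}+\jb x^q(x\cdot b)_-\big).
\]
\end{lemma}

\begin{proof}
Let $v=b(t,x,\delta_0)$, and suppose that $v\neq0$. Put $r=\epsilon|v|/\jb x^q$ and $y=-rv/|v|$. By \eqref{eq:growth}, we have $r\le\jb x$ if the constant $\epsilon>0$ is small. The one-sided Lipschitz condition at $x$ and $y$ gives
\[
x\cdot v+r|v|\le|x-y|\,|b(t,y,\delta_0)|+L|x-y|^2\le C\jb x^2+C\jb xr^{q+1}.
\]
Since $q\ge1$, we have $\jb xr^{q+1}\le\jb x^qr^2=\epsilon r|v|$. For small $\epsilon$, the last term is thus at most $r|v|/2$. Therefore
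\[
|v|^2\le C\jb x^q\big(\jb x^2+(x\cdot v)_-\big),
\]
which also holds when $v=0$. The lemma follows because $|b-v|\le L\|\mu\|$.
\end{proof}

From now on we fix a particle and drop its index. We write $Y_k=Y_{t_k}$, $X_k=X_{t_k}$ and $\nu_k=\nu_{t_k}$, and we let $b_k,\sigma_k,\lambda_k$ be the values at $(t_k,Y_k,\nu_k)$. We also put
\[
z_k=\jb{Y_k}+\|\nu_k\|,\qquad D_k=\lambda_k(Y_k\cdot b_k)_-,\qquad\xi_k=h^{-1/2}(W_{t_{k+1}}-W_{t_k}).
\]
Inside a time integral, $k$ is the index with $s\in[t_k,t_{k+1})$. Both tamings satisfy
\begin{equation}\label{eq:stab}
h\lambda_k^2|b_k|^2\le Cz_k^2+D_k .
\end{equation}
For \eqref{eq:T1}, the left-hand side is at most $hM^{2\alpha}\le T$. For \eqref{eq:T2}, it is at most $\lambda_k(z_k^2+|Y_k\cdot b_k|)$, and we use \eqref{eq:growth}.

\begin{lemma}\label{lem:mom}
For each $r\ge2$ there are $\cF_{t_k}$-measurable vectors $H_k$ with $|H_k|\le C_rz_k^r$ such that
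\begin{equation}\label{eq:step}
\jb{Y_{k+1}}^r+h\jb{Y_k}^{r-2}D_k\le\jb{Y_k}^r+C_rhz_k^r(1+|\xi_k|)^r+\sqrt h\,H_k\cdot\xi_k .
\end{equation}
Moreover,
\begin{equation}\label{eq:momY}
\bE\sup_{t\le T}\big(\jb{Y_t}+\|\nu_t\|\big)^m\le C,\qquad\int_0^T\bE|Y_s-Y_k|^2\dd s\le Ch .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=Y_k+h\lambda_kb_k$. By \eqref{eq:growth} and \eqref{eq:stab}, $\jb y^2\le B-hD_k$, where $B=\jb{Y_k}^2+Chz_k^2$. In particular $\jb y\le Cz_k$, and
\[
\jb y^r\le B^{r/2-1}(B-hD_k)\le\jb{Y_k}^r+C_rhz_k^r-h\jb{Y_k}^{r-2}D_k .
\]
Now $Y_{k+1}=y+\sqrt h\,\sigma_k\xi_k$. A second-order Taylor expansion of $\jb\cdot^r$ at $y$ gives \eqref{eq:step}, with $H_k=r\jb y^{r-2}\sigma_k^\top y$.

Let $u_j=\bE\max_{k\le j}\jb{Y_k}^m$. By exchangeability and Jensen's inequality, $\bE\max_{k\le j}z_k^m\le Cu_j$. By induction on $j$, each $u_j$ is finite. Sum \eqref{eq:step} with $r=m$. By the discrete BDG and Young inequalities, the martingale contributes at most
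\[
C\,\bE\Big[\max_{k<j}z_k^{m/2}\Big(\sum_{k<j}hz_k^m|\xi_k|^2\Big)^{1/2}\Big]\le\frac12u_j+C\sum_{k<j}hu_k .
\]
Hence $u_j\le C+C\sum_{k<j}hu_k$, and $u_M\le C$ by the discrete Gr\"onwall lemma.

On $[t_k,t_{k+1}]$ we have $|Y_t|\le Cz_k(1+|W_t-W_{t_k}|)$. Therefore
\[
\bE\sup_t|Y_t|^m\le Cu_M+C\sum_kh^{m/2}\,\bE z_k^m\le C.
\]
The same bound for $\|\nu_t\|$ follows from exchangeability and Jensen's inequality.

Finally, \eqref{eq:step} with $r=2$ gives $\sum_kh\bE D_k\le C$, while \eqref{eq:stab} gives $\bE|Y_s-Y_k|^2\le Ch\,\bE[z_k^2+D_k]$. These two bounds give the second part of \eqref{eq:momY}.
\end{proof}

We now localise. Let $Z_t=\jb{X_t}+\jb{Y_t}+\|\nu_t\|$, $Z_k=Z_{t_k}$ and $Z^*=\sup_tZ_t$. Then $\bE(Z^*)^m\le C$. For $R\ge1$, define
\[
n=\min\big(\{k<M:Z_k>R\}\cup\{M\}\big),\qquad\rho=t_n .
\]
The event $\{k<n\}$ belongs to $\cF_{t_k}$, and for every $r\ge0$
\begin{equation}\label{eq:trunc}
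\bE\big[Z_k^r\1_{\{k<n\}}\big]\le CR^{(r-m)_+}.
\end{equation}
Write $\beta_s=b(s,X_s,\mu_s)$ and $\Lambda=R^{(q+2-m)_+}$.

\begin{lemma}\label{lem:int}
Let $A=\sum_{k<n}h\lambda_k|b_k|^2$. Then
\[
\bE A+\bE\int_0^\rho|\beta_s|^2\dd s\le C\Lambda,\qquad\bE A^2\le CR^{(2q+4-m)_+}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:diss}, $\lambda_k|b_k|^2\le C(z_k^{q+2}+\jb{Y_k}^qD_k)$. Summing \eqref{eq:step} with $r=q+2$ over $k<n$ gives
\[
A\le C\Big(\jb{Y_0}^{q+2}\1_{\{n>0\}}+\sum_{k<n}hz_k^{q+2}(1+|\xi_k|)^{q+2}+\sum_{k<n}\sqrt h\,H_k\cdot\xi_k\Big).
\]
The last sum is a martingale, and its second moment is at most $C\sum_kh\bE[z_k^{2q+4}\1_{\{k<n\}}]$. Both bounds on $A$ now follow from \eqref{eq:trunc}.

For the exact solution, Lemma \ref{lem:diss} and \eqref{eq:momX} give
\[
|\beta_s|^2\le C\big(\jb{X_s}^{q+2}+\jb{X_s}^q(X_s\cdot\beta_s)_-\big).
\]
Apply It\^o's formula to $\jb X^{q+2}$ on $[0,\rho]$, on the event $\{n>0\}$. There $X$ has moments of all orders, by \eqref{eq:momX}. Using \eqref{eq:growth}, we obtain
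\[
\bE\int_0^\rho|\beta_s|^2\dd s\le C\,\bE\big[\jb{X_0}^{q+2}\1_{\{n>0\}}\big]+C\,\bE\int_0^\rho\jb{X_s}^{q+2}\dd s .
\]
Conditioning on $\cF_{t_k}$ in each step, and using \eqref{eq:momX} and \eqref{eq:trunc}, bounds this by $C\Lambda$.
\end{proof}

\begin{proposition}\label{prop:err}
Let $R\ge1$ satisfy $hR^q\le1$, and let $\mathcal D=\sum_{k<n}h(1-\lambda_k)|b_k|$. For both tamings,
\[
\mathrm{Err}(Y)\le C\big(\varepsilon_N+R^{2-m}+h\Lambda+\bE\mathcal D^2\big).
\]
\end{proposition}

\begin{proof}
Put $\Delta=X-Y$ and
\[
e(t)=\bE\sup_{s\le t}|\Delta_s|^2,\qquad\tilde e(t)=\bE\sup_{s\le t\wedge\rho}|\Delta_s|^2.
\]
Both are finite, and $e$ is the same for all particles. If $\rho<T$, then $Z^*>R$. Hence
\begin{equation}\label{eq:tail}
e(t)\le\tilde e(t)+\bE\big[(Z^*)^2\1_{\{Z^*>R\}}\big]\le\tilde e(t)+CR^{2-m}.
\end{equation}
Let $w_s=\cW_2(\mu_s,\nu_k)$ and $\Phi_s=h+|\Delta_s|^2+|Y_s-Y_k|^2+w_s^2$. We compare $\mu_s$ with $\nu_k$ through $\bar\mu_s$ and $\nu_s$. By \eqref{eq:emp}, \eqref{eq:iid} and \eqref{eq:momY},
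\begin{equation}\label{eq:Phi}
\int_0^t\bE\Phi_s\dd s\le C\Big(h+\varepsilon_N+\int_0^te(s)\dd s\Big).
\end{equation}

\emph{Step 1: decomposition.} Set
\[
f_k(x)=b(t_k,x,\nu_k),\qquad F_s=f_k(X_s)-b_k,\qquad G_k=f_k(X_k)-b_k,\qquad V_s=\sigma_k(W_s-W_{t_k}).
\]
By Assumption \ref{ass},
\[
|\beta_s-f_k(X_s)|^2+|\sigma(s,X_s,\mu_s)-\sigma_k|^2\le C\Phi_s .
\]
As in Krylov's treatment of monotone equations \cite{Kr}, we apply the one-sided condition at the points where the two drifts are evaluated, here $X_s$ and $Y_k$. Since $\Delta_s=(X_s-Y_k)-(s-t_k)\lambda_kb_k-V_s$,
\[
\Delta_s\cdot F_s\le L|X_s-Y_k|^2+h\lambda_k|b_k||F_s|+|V_s|\,|f_k(X_s)-f_k(X_k)|-V_s\cdot G_k .
\]
Also $|F_s|\le|\beta_s|+|b_k|+C\sqrt{\Phi_s}$, and the drift of $\Delta$ is $F_s+(\beta_s-f_k(X_s))+(1-\lambda_k)b_k$. It\^o's formula therefore gives, for $t\le\rho$,
\begin{align}
|\Delta_t|^2\le{}&C\int_0^t\Phi_s\dd s+2\mathcal D\sup_{s\le t}|\Delta_s|+Ch\Big(A+\int_0^\rho|\beta_s|^2\dd s\Big)\notag\\
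&+2\int_0^\rho|V_s|\,|f_k(X_s)-f_k(X_k)|\dd s-2\int_0^tV_s\cdot G_k\dd s+\mathcal M_t ,\label{eq:ito}
\end{align}
where $\mathcal M_t=2\int_0^t\Delta_s\cdot(\sigma(s,X_s,\mu_s)-\sigma_k)\dd W_s$.

We take the supremum up to time $t\wedge\rho$, and then expectations. By Young's inequality, the BDG inequality and Lemma \ref{lem:int}, the first line of \eqref{eq:ito} and $\mathcal M$ together contribute at most
\[
\frac14\tilde e(t)+C\int_0^t\bE\Phi_s\dd s+C\,\bE\mathcal D^2+Ch\Lambda .
\]
Two integrals remain. In both we use that $hZ_k^q\le1$ on $\{k<n\}$.

\emph{Step 2: the first integral.} Let $X^*_k=\sup_{t_k\le s\le t_{k+1}}\jb{X_s}$. Write $X_s-X_k=P_s+Q_s$, where $P_s=\int_{t_k}^s\beta_u\dd u$ and $Q_s$ is the stochastic integral. With $\Theta_s=Z_k(X_k^*)^q|W_s-W_{t_k}|$,
\[
|V_s|\,|f_k(X_s)-f_k(X_k)|\le C\Theta_s(|P_s|+|Q_s|)\le C\Big(\int_{t_k}^{t_{k+1}}|\beta_u|^2\dd u+h\Theta_s^2+\Theta_s|Q_s|\Big).
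\]
By \eqref{eq:momX} and the conditional H\"older and BDG inequalities,
\[
\bE[\Theta_s^2|\cF_{t_k}]\le ChZ_k^{2q+2},\qquad\bE[|Q_s|^2|\cF_{t_k}]\le ChZ_k^2 .
\]
On $\{k<n\}$ it follows that $\bE[h\Theta_s^2+\Theta_s|Q_s|\,|\,\cF_{t_k}]\le ChZ_k^{q+2}$. By \eqref{eq:trunc} and Lemma \ref{lem:int}, the integral has expectation at most $Ch\Lambda$.

\emph{Step 3: the second integral.} The variable $G_k$ is $\cF_{t_k}$-measurable, and $|G_k|\le CZ_k^q|\Delta_{t_k}|$. So the integrals of $\1_{\{k<n\}}V_s\cdot G_k$ over complete steps are martingale differences. The integral over all or part of step $k$ is bounded in absolute value by $CZ_k^{q+1}|\Delta_{t_k}|\,\iota_k$, where
\[
\iota_k=\int_{t_k}^{t_{k+1}}|W_s-W_{t_k}|\dd s,\qquad\bE[\iota_k^2|\cF_{t_k}]\le Ch^3 .
\]
We apply the discrete BDG inequality to the complete steps, and bound the last incomplete step by the same square function. This gives
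\begin{align*}
2\,\bE\sup_{t'\le t\wedge\rho}\Big|\int_0^{t'}V_s\cdot G_k\dd s\Big|
&\le C\,\bE\Big[\sup_{s\le t\wedge\rho}|\Delta_s|\Big(\sum_{k<n}Z_k^{2q+2}\iota_k^2\Big)^{1/2}\Big]\\
&\le\frac14\tilde e(t)+Ch^2\sum_k\bE\big[Z_k^{q+2}\1_{\{k<n\}}\big]\le\frac14\tilde e(t)+Ch\Lambda .
\end{align*}

\emph{Step 4: conclusion.} Absorb $\frac12\tilde e(t)$ on the left, and use \eqref{eq:tail} and \eqref{eq:Phi}. We find
\[
e(t)\le C\big(\varepsilon_N+R^{2-m}+h\Lambda+\bE\mathcal D^2\big)+C\int_0^te(s)\dd s .
\]
Gr\"onwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:momX} and \eqref{eq:momY} the error is bounded, so we may assume that $h$ is small.

(i) Let $\tau=M^{-\alpha}$ and $R=\tau^{-1/(q+1)}$. Then $h\le T\tau^2$, and $hR^q\le T\tau\le1$ for small $h$. For the classical taming, $(1-\lambda_k)|b_k|=\tau\lambda_k|b_k|^2$, so $\mathcal D=\tau A$. By Lemma \ref{lem:int},
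\[
R^{2-m}+h\Lambda+\bE\mathcal D^2\le R^{2-m}+C\tau^2R^{(2q+4-m)_+}\le C\tau^{\min\{2,(m-2)/(q+1)\}}.
\]
Proposition \ref{prop:err} gives the claim.

(ii) By Lemma \ref{lem:diss}, there is a constant $C_0\ge1$ such that
\[
|b_k|^2\le C_0z_k^q\big(1+|Y_k|^2+\|\nu_k\|^2+|Y_k\cdot b_k|\big).
\]
Take $R=(C_0h)^{-1/q}$. For $k<n$ we have $C_0hz_k^q\le1$, so $\lambda_k=1$ in \eqref{eq:T2}. Thus $\mathcal D=0$, and
\[
R^{2-m}+h\Lambda\le Ch^{\min\{1,(m-2)/q\}}.
\]
Proposition \ref{prop:err} again gives the claim.
\end{proof}

\end{document}
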